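# The fluctuation theorem on attractors smaller than phase space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonetto, Gallavotti and Garrido conjectured that the slope of the fluctuation relation drops from $1$ to $1-M/D$ when $M$ of the $D$ Lyapunov pairs become negative. We show that this fails for every Axiom A attractor with $M\ge1$, the setting in which it was proposed. We prove it for reversible Anosov surfaces that attract on average, and we construct Gaussian thermostats whose slope takes each of the values $1,1-\frac1D,\dots,\frac1D$ as the field grows.

## §1. Kinematics.

Phase space $\mathcal C$ is a closed connected manifold, and $S_t$ is the flow of a nowhere vanishing vector field $X$. Everything is $C^\infty$ unless stated otherwise. Maps are covered by passing to their suspensions. The *phase space contraction rate* is $\sigma=-\operatorname{div}X$. The system is *reversible* if there is an involution $i$ with $iS_t=S_{-t}i$.

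An invariant probability distribution is *physical* if it gives the forward time averages for a set of initial data of positive volume. The *0-th law* holds if one distribution does so for almost all data. We write $\nu(f)$ for $\int f\,d\nu$. The zero Lyapunov exponent along $X$ is never counted.

(1) *Axiom A attractors.* These are compact, hyperbolic, transitive invariant sets $\mathcal A$, other than a closed orbit, having a forward invariant neighborhood $\mathcal U$ with $\bigcap_{t\ge0}S_t\mathcal U=\mathcal A$.

(2) *Anosov surfaces.* These are closed connected invariant submanifolds $N$ on which $S_t$ is a transitive Anosov flow. Nothing is assumed about the motion off $N$. We call $\sigma_0$ the contraction rate of the volume of $N$. The exponents of an ergodic distribution on $N$ divide into *tangent* ones, computed on $TN$, and *transversal* ones, computed on $T\mathcal C/TN$. The surface is *Lyapunov stable* if orbits starting close enough to it stay close for all $t\ge0$.

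In both cases the set carries a unique SRB distribution $\mu_+$. An Anosov surface also carries the SRB distribution $\mu_-$ of the reversed flow on $N$. We put $\sigma_+=\mu_+(\sigma)$ and consider only *dissipative* cases, $\sigma_+>0$.

(3) *Pairing.* Let $\dim\mathcal C=2D+1$. Pairing holds on a compact invariant set if on it there is a continuous family of antisymmetric forms $\Omega_x$ on $T_x\mathcal C$, with kernel $\mathbb RX(x)$, such that

$$\Omega(\partial S_tu,\partial S_tz)=e^{-\int_0^ta(S_{t'}x)\,dt'}\,\Omega(u,z),\qquad u,z\in T_x\mathcal C\tag{1.1}$$

for some smooth function $a$. The $D$-th exterior power of (1.1) gives $\nu(\sigma)=D\,\nu(a)$ for every invariant $\nu$ on the set. If $\nu$ is ergodic, its exponents $\lambda_1\ge\dots\ge\lambda_{2D}$ obey the *pairing rule*, [WL]:

$$\lambda_j+\lambda_{2D+1-j}=-\nu(\sigma)/D.\tag{1.2}$$

(4) *Paired poles.* Let pairing hold on a dissipative Anosov surface $N$, and set $s=\sigma_+/D$. A pair of exponents of $\mu_+$ has two negative members exactly when it lies in $(-s,0)$. Its members have opposite signs exactly when it lies outside $[-s,0]$.

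We call $N$ a *paired pole* if the transversal exponents of $\mu_+$ lie in $(-s,0)$ and the tangent ones lie outside $[-s,0]$. If $M$ is the number of negative pairs, then $\dim N=2(D-M)+1$.

This is the picture of the attractor proposed in [BGG] and [Ga1], §5, except that only the exponents of $\mu_+$ enter. Uniform attraction is not required.

## §2. Thermostats and the slope conjecture.

*Example.* Let $Q$ be a closed Riemannian manifold of dimension $D+1$, with metric $g$. Let $\theta$ be a closed $1$-form and $F$ its dual vector field. The *Gaussian thermostat* is the flow on the unit tangent bundle $\mathcal C=SQ$ given by

$$\dot q=v,\qquad\nabla_tv=F-a\,v,\qquad a=\theta(v).\tag{2.1}$$

It is reversible under $i(q,v)=(q,-v)$.

Pairing holds on all of $\mathcal C$, [DM], [WL]. Indeed, write locally $\theta=dU$. The trajectories are then geodesics of $e^{2U}g$. So, with $\eta=\langle v,dq\rangle$, the form $d(e^U\eta)$ is invariant and has kernel $\mathbb RX$. This is (1.1) for $\Omega=d\eta+\theta\wedge\eta$. For the Liouville volume $\eta\wedge\Omega^D$ one gets $\sigma=Da$.

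In the cases (1), (2) of §1 the variable

$$p=\frac1{\tau\sigma_+}\int_0^\tau\sigma(S_tx)\,dt$$

obeys a large deviation law under $\mu_+$ as $\tau\to\infty$, with probabilities of order $e^{-\tau\zeta(p)}$. We say that a *linear relation with slope $\kappa$* holds if $\zeta(\pm p)$ are finite and

$$\zeta(-p)-\zeta(p)=\kappa\,p\,\sigma_+\tag{2.2}$$

for all $p$ in some nonempty open interval.

The fluctuation theorem, observed in [ECM] and proved in [GC], and in [Ge] for flows, gives $\kappa=1$ when the whole system is reversible, transitive and Anosov. It has since been extended to expansive systems with specification, [MV], and to the weakly driven Lorentz gas, [DRZ]; see [CJPS] for a recent account. These extensions keep the slope $1$.

For attractors smaller than $\mathcal C$, Bonetto and Gallavotti introduced Axiom C, a strengthening of Axiom A that provides a time reversal on the attractor, [BG]. Together with the pairing rule this led to the following prediction, [BGG] and [Ga1], eq. (5.3).

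*Slope conjecture: if $M$ of the $D$ pairs are negative, then (2.2) holds with $\kappa=1-M/D$.*

A variant without exact pairing, [Ga1], eq. (5.5), predicts a slope $\le1$. The argument is still presented as a heuristic in [Ga2], §IX; see also [Ga3], §4.4. Simulations of a model without exact pairing found no sign of the correction, [WSE]. Porta found that a nondifferentiable time reversal can spoil the fluctuation relation, [Po]. Kurchan argued that the slope $1$ reflects an overlap of attractor and repeller, [Ku]. We know of no earlier proof or disproof of the conjecture, and of no thermostat for which its slope has been established with $M\ge1$.

## §3. Reversible dissipation and the fluctuation theorem.

The first theorem shows that the usual hypotheses exclude the conjectured slope. It does not need reversibility.

**Theorem 1.**

*(a) Let $\mathcal A\ne\mathcal C$ be an Axiom A attractor. There is $\gamma>0$ such that*

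$$\zeta(p)\ge\gamma-p\,\sigma_+\quad\text{for all }p.\tag{3.1}$$

*Any linear relation has slope $\kappa\ge1+\gamma/\sigma_+>1$.*

*(b) On a Lyapunov stable Anosov surface, (3.1) holds with $\gamma=0$. Any linear relation has slope $\kappa\ge1$.*

*(c) Let pairing hold on an Axiom A attractor, with $M\ge1$ negative pairs for $\mu_+$. Then, for large $\tau$, the variable $p$ is bounded below on the attractor by a positive constant. There are no negative fluctuations.*

An Axiom C system has an Axiom A attractor different from $\mathcal C$. So a linear relation for $\sigma$ with slope $\le1$, as in eqs. (5.3), (5.5) of [Ga1], holds in no such system. Part (b) excludes slopes below $1$ also in the formulation of [Ga2], where the attractor is a smooth surface, provided the surface is Lyapunov stable.

The obstruction is uniform attraction. By (1.2), a negative fluctuation forces the sum of each pair to become positive for a while, and uniform attraction forbids this for the transversal pairs. Once it is dropped, the conjectured slope is correct.

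**Theorem 2.** *Let $N$ be a paired pole with $M$ negative pairs, and let $\kappa_M=1-M/D$.*

*(a) The distribution $\mu_+$ is physical in $\mathcal C$. The form $\Omega$ is nondegenerate on $TN/\mathbb RX$ at every point. Every invariant $\nu$ on $N$ satisfies*

$$\nu(\sigma_0)=\kappa_M\,\nu(\sigma).\tag{3.2}$$

*(b) Any linear relation has slope $\kappa_M$. If $M\ge1$, then $N$ is not Lyapunov stable.*

*(c) Let the system be reversible, with $iN=N$. Then $\zeta$ is finite exactly on an interval $[-p^*,p^*]$ with $p^*>1$. It is analytic in the interior, and*

$$\zeta(-p)-\zeta(p)=\Big(1-\frac MD\Big)\,p\,\sigma_+,\qquad|p|\le p^*.\tag{3.3}$$

*More generally, let $q$ be the time average of a vector of Hölder observables that are odd under $i$. The joint rate function satisfies $\zeta(-p,-q)=\zeta(p,q)+\kappa_M\,p\,\sigma_+$.*

*(d) Let the system be reversible, and let $\mu_+$ be its only physical distribution, as happens under the 0-th law. Then $iN=N$ if and only if the transversal exponents of $\mu_-$ are positive. This is automatic if those exponents are all equal.*

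For $M=0$, part (c) is the theorem of [GC], [Ge]. The identity (3.2) is the step that [BGG] and [Ga1] take heuristically; given it, (c) is the argument of [GC] applied on $N$. By (d), the time reversal on the attractor need not be a new symmetry: under the stated conditions $i$ itself preserves $N$.

Invariant submanifolds that attract only on average are familiar from the study of riddled basins, [AYYK], [ABS]. In §5 we show that they occur as paired poles of Gaussian thermostats, for all $0\le M<D$.

## §4. Forward and backward SRB distributions. Proofs.

Consider an Axiom A attractor or an Anosov surface. Let $\lambda^u,\lambda^s$ be the Hölder functions giving the growth rates of volume in its strong unstable and strong stable planes. For a surface, these planes are taken in $TN$. For an invariant $\nu$ with entropy $h(\nu)$ set

$$I(\nu)=\nu(\lambda^u)-h(\nu),\qquad J(\nu)=-\nu(\lambda^s)-h(\nu).$$

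The sum of the exponents is minus the mean contraction, so

$$J(\nu)=I(\nu)+\nu(\sigma)\ \text{ on an attractor},\qquad J(\nu)=I(\nu)+\nu(\sigma_0)\ \text{ on a surface}.\tag{4.1}$$

We use the following classical facts.

(F1) $I\ge0$, and $I$ vanishes only at $\mu_+$, which has full support in the set. On a surface, $J\ge0$ vanishes only at $\mu_-$. If $\mu_+=\mu_-$, then $\sigma_0$ has zero integral on every closed orbit. See [BR], [FH].

(F2) On an Axiom A attractor $\gamma=\min J\ge0$, and $\gamma=0$ only if the set is also an attractor of the reversed flow. This is [BR], Theorem 5.6, applied to $S_{-t}$.

(F3) Under $\mu_+$, time averages of finitely many Hölder observables obey a large deviation law. Its rate is the minimum of $I$ over the invariant $\nu$ with the prescribed averages, [Ki], [Wa], [FH]. In particular

$$\zeta(p)=\min\{I(\nu):\nu(\sigma)=p\,\sigma_+\}.\tag{4.2}$$

If $\nu(\sigma)$ is not the same for all $\nu$, then $\alpha\mapsto\max_\nu(-I(\nu)-\alpha\nu(\sigma))$ is analytic on $\mathbb R$ with positive second derivative, [PP]. By Legendre duality, $\zeta$ is then finite and continuous on an interval $[p_-,p_+]$ with $p_-<1<p_+$, and infinite outside it. It is analytic in the interior, and $|\zeta'|\to\infty$ at both ends.

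(F4) Distributions on closed orbits are dense among the invariant ones. In a transitive Anosov flow the stable and unstable manifolds of every closed orbit are dense. A Hölder function with zero integral on all closed orbits is the time derivative of a Hölder function (Livšic). See [FH].

(F5) An ergodic distribution with no zero exponent and with absolutely continuous conditionals on its unstable manifolds is physical. This follows from the absolute continuity of the Pesin stable lamination, [PS], [BP].

**Lemma.** *If a linear relation holds, then $p_-=-p_+$ and (2.2) holds on all of $[-p_+,p_+]$. In particular $\zeta(-1)=\kappa\sigma_+$.*

*Proof.* By analyticity, (2.2) holds for $|p|<p^*=\min(-p_-,p_+)$. So $\zeta'(p)+\zeta'(-p)$ is constant there. If $-p_-\ne p_+$, exactly one of the two terms diverges as $p\to p^*$, which is impossible. The endpoints follow by continuity. Finally $\zeta(1)=0$. ∎

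**Proof of Theorem 1.**

(a) Suppose $\gamma=0$. By (F2), all points near $\mathcal A$ have their backward orbits in $\mathcal U$. They therefore belong to $\bigcap_{t\ge0}S_t\mathcal U=\mathcal A$. So $\mathcal A$ is open and closed, and $\mathcal A=\mathcal C$, contrary to assumption. Hence $\gamma>0$.

Now (4.1) and (4.2) give (3.1). If a linear relation holds, the Lemma gives $\kappa\sigma_+=\zeta(-1)\ge\gamma+\sigma_+$.

(b) Suppose a closed orbit in $N$ has a positive transversal exponent. Its unstable manifold in $\mathcal C$ then contains a point $y\notin N$. The points $S_{-t}y$ come arbitrarily close to $N$ and later reach $y$, which contradicts Lyapunov stability.

For a closed orbit distribution $\nu$, the transversal exponents add up to $\nu(\sigma_0)-\nu(\sigma)$. Therefore $\nu(\sigma)\ge\nu(\sigma_0)$, and by (F4) this holds for all invariant $\nu$. Thus $I(\nu)+\nu(\sigma)\ge J(\nu)\ge0$, and we conclude as in (a).

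(c) The unstable planes have dimension $D-M\le D-1$. Let $\lambda>0$ be a uniform contraction rate on the stable planes. Every ergodic $\nu$ on the attractor then has $\lambda_D,\lambda_{D+1}\le-\lambda$. By (1.2), $\nu(\sigma)\ge2D\lambda$, and the same follows for all invariant $\nu$.

Limits of averages along longer and longer orbit segments are invariant distributions. So $\frac1\tau\int_0^\tau\sigma\,dt\ge D\lambda$ on the whole attractor, for $\tau$ large. ∎

**Proof of Theorem 2.** Put $k=D-M$.

(a) All positive exponents of $\mu_+$ are tangent, and no exponent vanishes. So its unstable manifolds in $\mathcal C$ are those in $N$, and it is physical by (F5).

On the $2k$-dimensional space $T_xN/\mathbb RX$ we have two volumes. One is $|\Omega^k|$. The other is the volume of $N$ contracted with $X$. Let $w(x)\ge0$ be the ratio of the first to the second. The function $w$ is continuous, and by (1.1)

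$$w(S_tx)=w(x)\exp\int_0^tf(S_{t'}x)\,dt',\qquad f=\sigma_0-ka.\tag{4.3}$$

*Step 1: $w$ is not identically zero.* The estimate used here is a measurable version of the "vanishing lemmas" of [GLS]; see also [WL], [AF].

Suppose $w\equiv0$. The kernel $Z_x$ of $\Omega$ on $T_xN/\mathbb RX$ is then nonzero everywhere, and it forms an invariant measurable subbundle. At a $\mu_+$-typical $x$, choose an Oseledets vector $u\in Z_x$. Its exponent $\lambda$ is a tangent exponent.

The linear form $\Omega(u,\cdot)$ vanishes on $T_xN$ but not on $T_x\mathcal C$. So it is nonzero on some Oseledets vector $z$ of the quotient $T_x\mathcal C/T_xN$. The exponent $\lambda'$ of $z$ is transversal. Since $\partial S_tu$ stays in $Z$, (1.1) gives, for all real $t$,

$$e^{-\int_0^ta\,dt'}\,|\Omega(u,z)|\le C\,\|\partial S_tu\|\,\|\partial S_tz\|,$$

where the last norm is that of the quotient.

We have $\mu_+(a)=s$. Letting $t\to+\infty$ gives $\lambda+\lambda'\ge-s$, and letting $t\to-\infty$ gives $\lambda+\lambda'\le-s$. So $\lambda=-s-\lambda'\in(-s,0)$. This contradicts the definition of a paired pole.

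*Step 2: $w$ never vanishes.* Let $O$ be a closed orbit in $N$, and let $\bar f$ be the mean of $f$ on $O$. The set $\{w>0\}$ is open and nonempty. By (F4) it contains a point $x$ of the stable manifold of $O$ and a point $y$ of its unstable manifold.

The function $w$ is bounded. So (4.3) at $x$, with $t\to+\infty$, forces $\bar f\le0$. Likewise (4.3) at $y$, with $t\to-\infty$, forces $\bar f\ge0$. Thus $f$ has zero integral on all closed orbits, and it is the time derivative of a continuous function $\varphi$.

By (4.3), $we^{-\varphi}$ is continuous and invariant. By transitivity it is a constant, and by Step 1 the constant is positive. Hence $\Omega$ is nondegenerate on $TN/\mathbb RX$. Moreover $\nu(\sigma_0)=k\,\nu(a)=\frac kD\nu(\sigma)$ for every invariant $\nu$, which is (3.2).

(b) By (3.2) and (4.1),

$$J(\nu)=I(\nu)+\kappa_M\,\nu(\sigma).\tag{4.4}$$

Since $J(\mu_+)=\kappa_M\sigma_+>0$, we have $\mu_-\ne\mu_+$, so $I(\mu_-)>0$. As $J(\mu_-)=0$, the number $p_0=\mu_-(\sigma)/\sigma_+$ is negative. From (4.2) and (4.4),

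$$\zeta(p)\ge-\kappa_M\,p\,\sigma_+\ \text{ for all }p,\qquad\zeta(p_0)=\kappa_M|p_0|\sigma_+.\tag{4.5}$$

Suppose a linear relation holds with slope $\kappa$. By the Lemma, $\kappa\sigma_+=\zeta(-1)\ge\kappa_M\sigma_+$. Also by the Lemma,

$$\kappa_M|p_0|\sigma_+=\zeta(p_0)=\zeta(|p_0|)+\kappa|p_0|\sigma_+\ge\kappa|p_0|\sigma_+.$$

So $\kappa=\kappa_M$.

If $M\ge1$, (4.5) gives $\zeta(p_0)<-p_0\sigma_+$. By Theorem 1(b), $N$ is not Lyapunov stable.

(c) The map $\nu\mapsto i\nu$ is an involution of the invariant distributions on $N$. It preserves entropy and changes the signs of the exponents. Hence $(i\nu)(\sigma)=-\nu(\sigma)$ and $I(i\nu)=J(\nu)$. By (4.4),

$$I(i\nu)=I(\nu)+\kappa_M\,\nu(\sigma).$$

The involution also changes the sign of the average of every odd observable. Minimizing over $\nu$ with prescribed averages, as in (F3), gives the joint relation and (3.3). Since $\mu_+(\sigma)\ne\mu_-(\sigma)$, the statements on the domain and on analyticity follow from (F3).

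(d) If $iN=N$, then $J(i\mu_+)=I(\mu_+)=0$, so $\mu_-=i\mu_+$. Its transversal exponents are the opposites of those of $\mu_+$, so they are positive.

Conversely, let the transversal exponents of $\mu_-$ be positive. As in (a), $\mu_-$ is physical for $S_{-t}$. So $i\mu_-$ is physical for $S_t$, and therefore $i\mu_-=\mu_+$. Comparing supports gives $iN=N$.

Finally, by (3.2) the transversal exponents of $\mu_-$ add up to $-\frac MD\mu_-(\sigma)$. This is positive for $M\ge1$, because $p_0<0$. If they are all equal, each is positive. ∎

## §5. Applications: a thermostat with all the slopes.

We now realize the scenario of [BGG]. The system is Hamiltonian and Anosov at zero field, and its physical states on the surfaces below have more and more negative pairs as the field grows. Thermostats driven by closed forms on hyperbolic surfaces go back to [BGM]; see also [Wo].

**Theorem 3.** *For every $D\ge2$ there are a closed hyperbolic manifold $Q$ of dimension $D+1$, a closed $1$-form $\theta$, and intervals of positive length*

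$$(0,E_D]=\Delta_D<\Delta_{D-1}<\dots<\Delta_1$$

*with the following property. For $E\in\Delta_k$, the thermostat (2.1) with form $E\theta$ has a paired pole $N_k=iN_k$ of dimension $2k+1$. Its SRB distribution is physical, has $M=D-k$ negative pairs, and satisfies (3.3) with slope $k/D$.*

*Proof.* By Theorem 2 it suffices to produce the poles.

*Step 1: geometry.* Appendix A2 provides a manifold $Q$ of curvature $-1$ with:

- a closed geodesic $c$;
- commuting isometric involutions $r_2,\dots,r_D$ that fix $c$ pointwise and act at its points as reflections in mutually orthogonal hyperplanes;
- a closed form $\theta_0$, invariant under all $r_l$, with $\oint_c\theta_0\ne0$.

Let $H_l$ be the component of the fixed set of $r_l$ that contains $c$. For $1\le k\le D$, let $\Sigma_k$ be the component containing $c$ of the common fixed set of the $r_l$ with $l>k$. Thus $\Sigma_D=Q$. Each $\Sigma_k$ is closed and totally geodesic, of dimension $k+1$. Its normal bundle is the orthogonal sum of the parallel line bundles $L_l$, $l>k$, where $L_l$ is normal to $H_l$.

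Let $V_l$ be a smooth function of the distance $d_l$ from $H_l$, equal to $d_l^2/2$ near $H_l$ and constant outside a thin tube. It is invariant under all the reflections. On $H_l$ its differential vanishes, and its Hessian is the orthogonal projection on $L_l$. With constants $K_l>0$ to be chosen, set

$$\theta_k=\theta_0-\sum_{2\le l\le k}K_l\,dV_l,\qquad\theta=\theta_D.$$

The thermostat with form $E\theta$ commutes with the reflections. So $N_k=S\Sigma_k$ is invariant, and clearly $iN_k=N_k$. The flow on $N_k$ is the thermostat on $\Sigma_k$ with form $E\theta_k$. *It does not depend on the $K_l$ with $l>k$.*

*Step 2: motion on $N_k$.* Let $K_2,\dots,K_k$ be given. By structural stability of the geodesic flow, there is $E_k>0$ such that for $0<E\le E_k$ the flow on $N_k$ is transitive and Anosov, with $k$-dimensional unstable planes. We may also assume that it has a closed orbit whose projection is homotopic to $c$, and, for $k\ge2$, that $E_k<E_{k-1}/2$.

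On $N_k$ we have $\sigma_0=ka$. Its integral over that closed orbit is $kE\oint_c\theta_0\ne0$. By (F1) and (4.1), $\mu_+(\sigma_0)=J(\mu_+)>0$, and so $s=\mu_+(a)>0$.

The pairing rule for the thermostat on $\Sigma_k$ shows that the $k$ positive tangent exponents have tangent partners smaller than $-s$. So all tangent exponents lie outside $[-s,0]$.

For $k=D$ this completes the proof. For $k<D$ put $\Delta_k=[E_k/2,E_k]$. The SRB distribution depends continuously on $E$, [Co], so $s\ge s_k>0$ on $\Delta_k$.

*Step 3: transversal motion.* Along $N_k$ the linearized flow commutes with the $r_l$, $l>k$. So the transversal space splits into $D-k$ invariant planes. The $l$-th plane consists of the variations $\xi=y(t)e(t)$, where $e$ is a parallel unit vector in $L_l$.

The variation of (2.1), with $F$ dual to $E\theta$, is

$$\nabla_t^2\xi+R(\xi,v)v=\nabla_\xi F-(\delta a)\,v-a\,\nabla_t\xi.$$

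Here $R(\xi,v)v=-\xi$. Taking the component along $e$ gives

$$\ddot y+a\dot y+by=0,\qquad b=EK_l-1-E\,(\nabla_e\theta_k)(e).\tag{5.1}$$

The potentials $V_{l'}$ with $l'>k$, $l'\ne l$, do not contribute, since their Hessians vanish on $L_l$.

For $E\in\Delta_k$, the quantities $|a|,|\dot a|,|\dot b|$ are bounded on $N_k$ by a constant $B$ that does not depend on $K_{k+1},\dots,K_D$. The minimum $b_0$ of $b$ over $N_k$ and $\Delta_k$ tends to infinity with $K_l$. Take $b_0\ge\max(1,B^2)$ and set

$$W=\dot y^2+a\,y\dot y+b\,y^2.$$

Then $W\ge\frac12(\dot y^2+by^2)\ge\sqrt b\,|y\dot y|$, and $W$ is equivalent to the squared norm on the plane. From (5.1),

$$\dot W=-aW+\dot a\,y\dot y+\dot b\,y^2,\qquad\text{so}\qquad|\dot W+aW|\le\frac{3B}{\sqrt{b_0}}\,W.$$

Every exponent $\lambda$ of $\mu_+$ in this plane therefore satisfies $|2\lambda+s|\le3B/\sqrt{b_0}$. It lies in $(-s,0)$ as soon as $3B/\sqrt{b_0}<s_k$.

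Hence there is a threshold $T_k$, depending only on $\theta_k$ and $E_k$, with this property: if $K_l\ge T_k$ for all $l>k$, then $N_k$ is a paired pole for all $E\in\Delta_k$.

*Step 4: choice of the constants.* Choose $E_1$, then $K_2=T_1$, then $E_2$, then $K_3=\max(T_1,T_2)$, and so on, ending with $E_D$. Each choice depends only on the earlier ones, and $K_l\ge T_k$ whenever $l>k$. ∎

We close with two comments.

(1) Initial data with the Liouville distribution obey the transient identity of [ES], which has slope exactly $1$ for every $\tau$. Theorem 3 thus gives Gaussian thermostats in which the transient and stationary relations are both linear but have different slopes. The stationary slope is the one found in the histogram of $p$ along a single long orbit in the basin of $\mu_+$.

(2) The poles of Theorem 3 owe their existence to symmetries, and we do not claim that they survive general perturbations. For $k<D$ we prove that their basins have positive volume, not full volume; Appendix A1 gives a different system obeying the 0-th law. The theorems do not determine the slope for fractal attractors that are not uniformly hyperbolic, such as may occur in the hard disk experiments of [BGG].

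## Appendix A1. A paired pole obeying the 0-th law.

Let $N$ be the dissipative Anosov thermostat on $S\Sigma_k$ of §5, and let $M\ge1$. Take $\mathcal C=N\times S^{2M}$, with $S^{2M}=\mathbb R^{2M}\cup\{\infty\}$. Let $x\in N$ evolve as before, and let

$$\dot z=-\tfrac12a(x)\,z.$$

The vector field extends smoothly to $z=\infty$. Since $a$ is odd, $(x,z)\mapsto(ix,z)$ is a time reversal.

On $N\times\mathbb R^{2M}$ the form $\Omega+\sum_{j=1}^Mdz_j\wedge dz_{M+j}$ satisfies (1.1), with $D=k+M$. The transversal exponents of $\mu_+$ on $N\times\{0\}$ all equal $-s/2$. So $N\times\{0\}$ is a paired pole, invariant under the time reversal.

Almost every $x\in N$ has forward statistics $\mu_+$, [BR]. For such $x$ we have $\int_0^ta\,dt'\to+\infty$, so $z(t)\to0$ whenever $z(0)\ne\infty$. Hence the 0-th law holds, and (3.3) holds with slope $k/(k+M)$.

In the Axiom C example of [Ga1], Appendix A1, the extra coordinate is contracted at a rate independent of $x$, and Theorem 1 applies. Here that rate changes sign together with the entropy production.

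## Appendix A2. The hyperbolic manifold.

Let $G$ be the group of matrices over $\mathbb Z[\sqrt2]$ that preserve the form

$$-\sqrt2\,t^2+x_0^2+x_1^2+\dots+x_D^2$$

and the sheet $t>0$ of its hyperboloid. It is a cocompact arithmetic lattice of simple type in the isometry group of $\mathbb H^{D+1}$. It contains the reflections $r_l:x_l\mapsto-x_l$ for $2\le l\le D$.

The same construction in the variables $t,x_0,x_1$ gives a cocompact group of the plane $x_2=\dots=x_D=0$. So $G$ contains a hyperbolic element $\beta$ whose axis lies in that plane.

By [BHW], Theorem 1.4, a lattice of this type has a finite index subgroup that virtually retracts onto each of its geometrically finite subgroups. We apply this to the cyclic group generated by a power of $\beta$. It gives a finite index subgroup $\Gamma\subset G$ and a homomorphism $\chi:\Gamma\to\mathbb Z$ that is nonzero on some power of $\beta$. After shrinking $\Gamma$, we may assume that it is torsion free and normal in $G$.

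Put $Q=\mathbb H^{D+1}/\Gamma$, and let $c$ be the projection of the axis of $\beta$. The $r_l$ normalize $\Gamma$, so they descend to $Q$, where they fix $c$ pointwise. The class $\chi$ is represented by a closed $1$-form with nonzero period on $c$. Averaging this form over the finite group generated by the $r_l$ leaves that period unchanged, and gives $\theta_0$.
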